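\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Open Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\reg}{\mathrm{reg}}

\title{Singular edges and faces in random embeddings\\
of graphs of maximum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of an embedded graph is regular, good singular or bad singular,
according to how the faces run along it. Ghanbari and \v{S}\'amal
conjectured that, in a random embedding of a bridgeless cubic graph, each
type accounts on average for one third of the edges. We disprove this
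conjecture and show that the error can be linear in the size of the graph,
with either sign. We prove the sharp lower bound $1/4$ for the expected
proportion of bad singular edges, and we prove that the conjecture is
asymptotically true for almost all cubic graphs. We also prove the
conjecture of Campion Loth and Mohar, that a random orientable embedding of
a connected simple graph on $n$ vertices has at most $n/3+1$ faces on
average, for graphs of maximum degree three, and we determine the extremal
graphs in this class. The proofs insert edges one at a time, in an order
that allows us to count the choices which close a face.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC 2020) codes:}
05C10 (Primary); 05C80, 60C05 (Secondary).

\section{Introduction}

\subsection{Foreword}

This paper concerns two statistics of a random embedding of a graph: the
number of faces, and the number of edges along which a face meets itself.

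The first statistic is equivalent to the genus. Stahl \cite{Stahl} bounded
its mean by $O(n\log n)$ for simple graphs on $n$ vertices. Campion Loth and
Mohar \cite{CLM} improved this to $\pi^2n/6$, and conjectured that the truth
is $n/3+1$. For connected simple cubic graphs one obtains $3n/8+7/4$ by
combining two older results: the average genus is at least half the maximum
genus \cite{CGR}, and the maximum genus is at least a quarter of the cycle
rank \cite{CKK}.

The second statistic comes from the cycle double cover problem, which for
cubic graphs asks for an embedding in which no face meets itself. Ghanbari
and \v{S}\'amal \cite{GS} studied the effect of twisting an edge, and on the
basis of computer experiments they conjectured exact values for the expected
numbers of edges of each type.

We settle the conjecture of Ghanbari and \v{S}\'amal. We prove that of
Campion Loth and Mohar only for maximum degree three. This class contains
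examples attaining the conjectured bound, but the general case remains open.

\subsection{Embeddings, faces and singular edges}

We regard an embedding as a ribbon graph, with a disc for each vertex and a
band for each edge; see \cite{MT}. Its \emph{faces} are its boundary
components, and $F$ denotes their number. A \emph{corner} is an arc of the
boundary of a disc between consecutive bands. An isolated vertex has one
corner and one face. Multiple edges are allowed unless a graph is called
simple. Loops occur only in Section~\ref{sec.random}.

We use two probability models.
\begin{itemize}
\item In the \emph{orientable model}, the cyclic orders at the vertices are
independent and uniform, and no band is twisted.
\item In the \emph{signed model}, each band is in addition twisted
independently with probability $1/2$.
\end{itemize}
Following \cite{GS}, an edge is called
\begin{itemize}
\item \emph{regular} if its two sides lie on different faces;
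\item \emph{good singular} if one face traverses it twice in the same
direction;
\item \emph{bad singular} if one face traverses it twice in opposite
directions.
\end{itemize}
We write $\reg(G)$, $\good(G)$ and $\bad(G)$ for the expected numbers of such
edges in the signed model.

Our two running examples are the theta graph $\Theta$, which has two vertices
joined by three edges, and the complete graph $K_4$.

\subsection{Statements of conjectures}

\begin{conj}[{\cite[Conjecture~1]{GS}}]\label{conj.GS}
If $G$ is a bridgeless cubic graph with $m$ edges, then
$\bad(G)=\good(G)=\reg(G)=m/3$.
\end{conj}

\begin{conj}[{\cite{CLM}}]\label{conj.CLM}
If $G$ is a connected simple graph with $n$ vertices, then $\E F\le n/3+1$ in
the orientable model.
\end{conj}

\subsection{Overview of proofs}

When an edge is inserted last, its type and its effect on $F$ are governed by
one event: whether its two points of attachment lie on the same face. For the
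three edges at a vertex, the probabilities of these events satisfy a linear
identity. In the signed model this identity gives the sharp bound on
$\bad(G)$. In the orientable model it shows that one of the three edges
contributes at most $1/3$ to $\E F$, and we delete such edges greedily.

For random cubic graphs we insert the edges in the order in which a face
meets them. At almost every step, exactly one choice produces each of three
possible outcomes. Explorations of this kind are standard for random surfaces
\cite{PS,BCP}. To obtain a statement about almost every individual graph, we
run two explorations on the same graph and show that they rarely interact.

\subsection{Outline of paper}

The results are stated in Section~\ref{sec.results}, and the insertion rules
are collected in Section~\ref{sec.prelim}.
Sections~\ref{sec.fixed} and~\ref{sec.random} treat singular edges, in fixed
and in random graphs respectively. Section~\ref{sec.faces} treats the number
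of faces. Section~\ref{sec.final} lists some open problems.

\section{Statements of results}\label{sec.results}

\subsection{Singular edges}

Our first result replaces Conjecture~\ref{conj.GS} by a sharp inequality.

\begin{thm}\label{thm.bounds}
For every loopless cubic graph $G$ with $m$ edges,
\[
\bad(G)\ \ge\ \frac m4,\qquad \good(G)=\reg(G)\ \le\ \frac{3m}8 .
\]
Equality holds for $\Theta$. Moreover $\bad(K_4)=27/16$ and
$\good(K_4)=\reg(K_4)=69/32$, so all three assertions of
Conjecture~\ref{conj.GS} are false.
\end{thm}

The failure is not confined to small graphs. Let $Y_k=C_k\,\square\,K_2$ be
the prism, which is planar and $3$-connected and has $3k$ edges. A
\emph{diamond} is $K_4$ with one edge removed. Let $R_k$ consist of $k$
diamonds joined in a ring by edges between their vertices of degree two. It
is a simple bridgeless cubic graph with $6k$ edges.

\begin{thm}\label{thm.families}
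We have
\[
\lim_{k\to\infty}\frac{\bad(Y_k)}{3k}=\frac{23}{75}<\frac13,
\qquad
\lim_{k\to\infty}\frac{\bad(R_k)}{6k}=\frac38>\frac13 .
\]
\end{thm}

For typical graphs, however, the conjectured values are asymptotically
correct, and even edge by edge.

\begin{thm}\label{thm.random}
Let $G_n$ be a uniformly random simple cubic graph on $n$ vertices, with $n$
even, and fix $\varepsilon>0$. With probability tending to $1$, all but at
most $\varepsilon n$ edges of $G_n$ have each of the three types with
probability within $\varepsilon$ of $1/3$ in the signed model on $G_n$. In
particular, $\bad(G_n)/m$, $\good(G_n)/m$ and $\reg(G_n)/m$ tend to $1/3$ in
probability, where $m=3n/2$.
\end{thm}

\subsection{Faces}

A \emph{tree of triangles} is a connected graph whose vertex set is
partitioned by triangles, all other edges being bridges.

\begin{thm}\label{thm.faces}
Let $G$ be a connected simple graph on $n$ vertices in which every vertex is
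incident with at most three edges that are not bridges. In the orientable
model,
\[
\E F\ \le\ \frac n3+1,
\]
with equality if and only if $G$ is a tree of triangles. In particular,
Conjecture~\ref{conj.CLM} holds for graphs of maximum degree three.
\end{thm}

\section{Proof preliminaries}\label{sec.prelim}

\subsection{Inserting one edge}

When edges are deleted from an embedding, we leave \emph{marks} on the
boundary at the places where they were attached. In either model, deleting an
edge $e$ leaves a random embedding of $G-e$. The two marks lie in independent
uniform corners at the ends of $e$, and the twist of $e$ is independent of
all this.

We recall the standard rule for attaching a band at two marks.

\begin{lem}\label{lem.band}
\begin{itemize}
\item[(a)] If the marks lie on different faces, these faces merge, whatever
the twist. The merged face traverses the band twice in opposite directions.
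\item[(b)] If the marks lie on the same face, one of the two twists splits it
into two faces. Each of these consists of one arc between the marks and one
side of the band. The other twist leaves a single face, which traverses the
band twice in the same direction. In the orientable model the face always
splits.
\end{itemize}
\end{lem}

Let $s_e$ be the probability that the two marks of $e$ lie on the same face of
$G-e$. In the signed model, Lemma~\ref{lem.band} gives
\begin{equation}\label{eq.types}
\Prob(e\text{ is bad})=1-s_e,\qquad
\Prob(e\text{ is good})=\Prob(e\text{ is regular})=\frac{s_e}2 .
\end{equation}
The equality of the last two probabilities is implicit in the description of
twists in \cite[Section~3]{GS}. In the orientable model,
\begin{equation}\label{eq.delta}
\delta_e:=\E F(G)-\E F(G-e)=2s_e-1 .
\end{equation}

We shall use two further observations.

First, Lemma~\ref{lem.band}(a) gives a \emph{series rule}. Suppose that a
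bridge joins two graphs at marks $x_1$ and $x_2$, and let $y_i$ be a boundary
point of the $i$th graph. Then $y_1$ and $y_2$ end up on the same face if and
only if $y_i$ was on the face of $x_i$ for both $i$. Attaching a graph by a
bridge does not change which of the old boundary points share a face.

Second, a path whose inner vertices have degree two behaves as a single band.
Each inner vertex has one corner on each side of that band.

\subsection{Inserting a vertex of degree three}

Let $v$ have degree three, with edges $e_1,e_2,e_3$. Deleting $v$ leaves three
marks $1,2,3$. Let $p_3$, $p_{21}$ and $p_{111}$ be the probabilities that
they lie on one, two and three faces of $G-v$, respectively.

\begin{lem}\label{lem.vertex}
In the signed model,
\begin{equation}\label{eq.signed}
s_{e_1}+s_{e_2}+s_{e_3}=2p_{21}+\tfrac94\,p_3 .
\end{equation}
In the orientable model,
\begin{equation}\label{eq.orient}
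\delta_{e_1}+\delta_{e_2}+\delta_{e_3}=p_{21}-3p_{111}\ \le\ 1 .
\end{equation}
\end{lem}

\begin{proof}
Condition on the marked embedding of $G-v$. We obtain $G-e_1$ by attaching a
band at marks $2$ and $3$. The marks of $e_1$ are then mark $1$ and a point on
a uniformly chosen side of this band. We compute the conditional values of the
$s_{e_i}$.

If mark $1$ is alone on its face, the band does not touch that face, so
$s_{e_1}=0$. In particular all three values are $0$ when the marks lie on
three faces.

Suppose that mark $1$ is alone and marks $2,3$ share a face. A band at marks
$1,3$ merges the two faces, and the merged face contains mark $2$ and both
sides of the band. Hence $s_{e_2}=1$, and likewise $s_{e_3}=1$.

Suppose finally that all three marks share a face. If the band at marks $2,3$
splits this face, exactly one of its sides lies on the face of mark $1$.
Otherwise both sides do. Thus each $s_{e_i}$ equals $3/4$ in the signed model
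and $1/2$ in the orientable model.

Summing gives \eqref{eq.signed}. In the orientable model the sum is
$2p_{21}+\frac32p_3$, and \eqref{eq.orient} follows from \eqref{eq.delta}.
\end{proof}

\subsection{Running examples}\label{subsec.examples}

For $\Theta$, the graph $G-v$ is a single vertex, so $p_3=1$. Hence $s_e=3/4$
in the signed model. In the orientable model $\delta_e=0$, and so $\E F=2$,
as for a cycle.

For $K_4$, the graph $G-v$ is a triangle. In the signed model it has one face
with probability $1/2$. Otherwise it has two faces, and each mark chooses one
of them independently and uniformly. Hence $p_3=5/8$ and $p_{21}=3/8$, which
gives $s_e=23/32$. In the orientable model $p_3=1/4$ and $p_{21}=3/4$. Hence
$\delta_e=1/4$, and $\E F=9/4$ because $K_4-e$ is a subdivision of $\Theta$.

\section{Fixed graphs: Proof of Theorems~\ref{thm.bounds}
and~\ref{thm.families}}\label{sec.fixed}

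In this section we work in the signed model.

\begin{proof}[Proof of Theorem~\ref{thm.bounds}]
By \eqref{eq.signed}, the sum of $s_e$ over the edges at any vertex is at most
$9/4$. Summing over the $2m/3$ vertices gives $\sum_e s_e\le 3m/4$. Now apply
\eqref{eq.types}. The values for $\Theta$ and $K_4$ follow from
Section~\ref{subsec.examples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.families}]
{\bf Rings of diamonds.} Marks at the two vertices of degree two of a diamond
share a face with probability $23/32$, by the computation for $K_4$. If $e$ is
one of the $k$ edges joining different diamonds, the series rule gives
$s_e=(23/32)^k$.

Now let $e$ belong to a diamond $D$. The other diamonds form a chain whose two
end marks lie on different faces with probability $1-(23/32)^{k-1}$. On this
event, attaching the chain does not change which boundary points of $D-e$
share a face. The event is independent of the embedding of $D$, and $D$ is a
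subdivision of $\Theta$. Thus $s_e\to3/4$, and
\[
\frac{\bad(R_k)}{6k}\ \longrightarrow\ \frac{1+5\cdot\frac14}{6}=\frac38 .
\]

{\bf Open ladders.} Take a ladder with $j$ rungs, with marks at the two ends
of its last rung, and let $q_j$ be the probability that the marks share a
face. The next ladder is obtained by attaching at these marks a path with two
inner vertices, which carry the new marks. The new marks lie on different
faces exactly when this path splits a face and they choose opposite sides of
it. Hence $q_{j+1}=1-q_j/4$, and $q_j\to q:=4/5$.

Consider an edge $e$ of a ladder whose distance from both ends tends to
infinity. If $e$ is not a rung, the edge parallel to it is a bridge after $e$
is deleted. The series rule gives $s_e\to q^2=16/25$.

If $e$ is a rung, deleting it leaves two ladders joined by two paths, each
path carrying one mark of $e$. Each of the two ladders has two attachment
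points. Insert the paths one after the other. There are three cases.
\begin{itemize}
\item In neither ladder do the attachment points share a face. The two paths
then lie on different faces.
\item In exactly one ladder they share a face. Then both paths merge faces,
and all four of their sides end up on one face.
\item In both ladders they share a face. With probability $1/2$ the second
path leaves a single face. Otherwise it splits the face into two, each
containing one side of each path. The marks of $e$ therefore share a face with
probability $3/4$.
\end{itemize}
Consequently $s_e\to 2q(1-q)+\frac34q^2=4/5$.

{\bf Prisms.} Consider the square formed by two consecutive rungs. Call it
\emph{blocking} if, as a ribbon graph on its own, it has two boundary circles,
with the two edges leaving it to the left attached to one circle and the two
leaving it to the right attached to the other. This has probability $1/16$,
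independently for vertex-disjoint squares. No face passes through a blocking
square from left to right.

Given an edge $e$ of $Y_k$, open the prism into a ladder by deleting two
parallel edges as far as possible from $e$. With probability tending to $1$
there is a blocking square on each side, between $e$ and the deleted edges. In
that case the deletion does not affect the faces through the marks of $e$. So
the limits computed for ladders hold also for prisms, and
\[
\frac{\bad(Y_k)}{3k}\ \longrightarrow\
\frac{2\cdot\frac9{25}+\frac15}{3}=\frac{23}{75}.\qedhere
\]
\end{proof}

\section{Random cubic graphs: Proof of Theorem~\ref{thm.random}}
\label{sec.random}

We use the configuration model \cite{Bollobas}. A uniform perfect matching of
$3n$ half-edges, three at each vertex, gives a cubic multigraph $G$. It is
simple with probability tending to $e^{-2}$, and conditionally on this event it
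has the law of $G_n$.

Reversing the cyclic order at a vertex has the same effect as twisting the
three band ends there. We may therefore fix all the cyclic orders and
randomise only the twists. Let $\omega_1,\omega_2$ be two embeddings of the
same graph $G$, with independent twists.

Let $e$ be the edge containing a fixed half-edge. It is a loop with probability
$O(1/n)$, so we condition on its other half-edge lying at a different vertex.
Each half-edge occupies an interval, its \emph{stub}, on the boundary of a
disc. The endpoints of a stub are its two \emph{flags}. The flags of $e$ are
called \emph{terminals}. We name them $0,1$ at one end of $e$ and $2,3$ at the
other.

If the stubs of $e$ are removed from the boundary of $G-e$, the remaining arcs
pair the terminals. We call this pairing the \emph{outcome} of the embedding.
There are three possible outcomes, and $e$ is bad exactly when the outcome is
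$01|23$. We shall prove the following.

\begin{lem}\label{lem.uniform}
The pair of outcomes of $\omega_1$ and $\omega_2$ converges in distribution to
the uniform law on the nine possible pairs.
\end{lem}

This implies Theorem~\ref{thm.random}. Indeed, put
$b_e=\Prob(e\text{ is bad}\mid G)$. The lemma gives $\E b_e\to1/3$ and
$\E b_e^2\to1/9$, so $\E|b_e-1/3|\to0$. By symmetry of the half-edges, the
average of $|b_e-1/3|$ over all edges tends to $0$ in probability. This remains
true after conditioning on simplicity, and \eqref{eq.types} deals with the
other two types.

\bigskip
{\bf Step 1: The exploration.}
We reveal the edges of $G-e$ one at a time. Let $U$ be the set of half-edges
not yet matched, excluding those of $e$, and put $k=|U|$.

In each embedding, remove the stubs of $U$ and of $e$ from the boundary built
so far. The remaining arcs pair the $2k+4$ flags. Following these arcs and the
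stubs of $U$ alternately, we partition $U$ into \emph{circuits} and two
\emph{chains}, each chain joining two terminals. The \emph{length} of a circuit
or chain is its number of half-edges; circuits of length zero are discarded.
Initially there are two chains of length $2$ and $n-2$ circuits of length $3$.

A half-edge \emph{carries} a terminal if an arc joins one of its flags to that
terminal. An embedding is \emph{decided} once one of its chains has length
zero. Its outcome can then no longer change.

At each step we select $h\in U$, match it to a uniform
$h'\in U\setminus\{h\}$, and choose the two twists. In each embedding, a given
flag of $h$ is thus glued to a uniform one of the $2(k-1)$ flags of
$U\setminus\{h\}$. The selection rule has two stages.
\begin{description}
\item[Stage (a):] Until $\omega_1$ is decided, $h$ is the half-edge carrying
terminal $0$ in $\omega_1$.
\item[Stage (b):] After that, until $\omega_2$ is decided, $h$ is the half-edge
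carrying terminal $0$ in $\omega_2$.
\end{description}
The embedding that determines $h$ is called \emph{active}.

A step removes $h$ and $h'$ and acts on each embedding as follows.
\begin{itemize}
\item If $h,h'$ lie in different components, of lengths $\ell$ and $\ell'$,
at least one of which is a circuit, these merge into one component of length
$\ell+\ell'-2$.
\item If they lie in different chains, the four resulting pieces are rejoined
into two chains.
\item If they lie in the same component, the piece between them is either
reversed or cut off as a circuit.
\end{itemize}

\bigskip
{\bf Step 2: Exceptional steps are rare.}
Consider the set formed by $h$ and the half-edges carrying a terminal in either
embedding. It has at most nine elements. Call a step \emph{near} if $h'$ is
within distance $4$ of this set along a chain or circuit of either embedding.
At most $162$ choices of $h'$ make a step near. The total number $X$ of near
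steps therefore satisfies $\E X=O(\log n)$.

Call a circuit \emph{short} if it has length $1$ or $2$. Call a step
\emph{exceptional} if it is near, or if $h$ or $h'$ lies on a short circuit of
either embedding. All other steps are \emph{ordinary}.

Let $\Psi$ be the sum of $3-\ell$ over the short circuits of both embeddings,
where $\ell$ is the length. Initially $\Psi=0$. A near step increases $\Psi$ by
at most $8$. By the list in Step~1, a step that is not near does not increase
$\Psi$, and it decreases $\Psi$ by at least $1$ if it is exceptional. Hence
there are at most $9X$ exceptional steps, and $\Psi\le8X$ at all times.

We stop the analysis as soon as more than $\log^2n$ near steps have occurred,
or $k<\sqrt n$. By Markov's inequality, the first of these events has
probability $o(1)$.

A step can decide an embedding only if it is near, or if $h'$ forms a circuit
of length $1$ in that embedding. Before we stop, the conditional probability
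that a given step decides a given embedding is therefore
\begin{equation}\label{eq.hazard}
O\bigl(n^{-1/2}\log^2n\bigr).
\end{equation}

\bigskip
{\bf Step 3: The active embedding.}
Call a step \emph{safe} if, just before it, the chain of terminal $0$ in the
active embedding has length at least $3$.

\begin{lem}\label{lem.three}
At a safe step, exactly three of the $2(k-1)$ choices decide the active
embedding, one for each outcome.
\end{lem}

\begin{proof}
Let $\rho$ be the pairing of flags by arcs, and let $\bar x$ be the other flag
of the half-edge containing $x$. Put $a=\rho(0)$. The step glues $a$ to some
flag $b$, and $\bar a$ to $\bar b$. For $j=1,2,3$, the flag $\rho(j)$ is not on
$h$, and the choice $b=\rho(j)$ joins $0$ to $j$.

Suppose that $b$ is none of these three flags. The arc from $0$ passes through
$a$ and $b$ to $\rho(b)$, and continues further only in two cases. If
$\rho(b)=\bar b$, it ends at $\rho(\bar a)$, on the second half-edge of the
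chain. If $\rho(b)=\bar a$, then $h'$ is the second half-edge of the chain, and
the arc ends on the third. So it does not reach a terminal.

An arc joining two other terminals would have to use the gluing of $\bar a$ to
$\bar b$, but not that of $a$ to $b$. It would then end at $\rho(\bar a)$,
which is not a terminal.
\end{proof}

If the chain of terminal $0$ in the active embedding has length $L$, then after
an ordinary step it has length at least $\min(3,L+1)$. Indeed, either it absorbs
a circuit of length at least $3$, or $h'$ lies on a chain at distance more than
$4$ from both ends. Hence each stage has at most $2(1+9X)$ unsafe steps. By
\eqref{eq.hazard}, the probability that the active embedding is decided at an
unsafe step before we stop is $o(1)$.

By Lemma~\ref{lem.three}, a safe step decides the active embedding with
probability $3/(2k-2)$. Each step decreases $k$ by $2$. The sum of these
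probabilities tends to infinity over each of the ranges
$n^{3/4}\le k\le3n-2$ and $n^{1/2}\le k<n^{3/4}$, even if $O(\log^2n)$ terms
are omitted. Hence, with probability $1-o(1)$, both stages end before we stop.

\bigskip
{\bf Step 4: The second embedding survives Stage (a).}
During Stage (a), let $c\in\{0,1,2\}$ be the number of terminals that $h$
carries in $\omega_2$. If $c=0$ and $h$ is not a circuit of length $1$ in
$\omega_2$, the step cannot decide $\omega_2$. Steps at which $h$ is such a
circuit are exceptional. It remains to count the steps with $c>0$.

Condition on a choice of $h'$ that makes the step ordinary. In each embedding,
$h'$ has two distinct neighbours on its chain or circuit. The next selected
half-edge is one of its two neighbours in $\omega_1$, each with probability
$1/2$, independently of the twist in $\omega_2$. Neither of these neighbours
carried a terminal of $\omega_2$ before the step. In $\omega_2$, the terminals
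carried by $h$ move to neighbours of $h'$, to different ones if $c=2$, and the
other terminals do not move. Thus, in an ordinary step,
\begin{itemize}
\item $c=0$ remains $0$;
\item $c=2$ becomes at most $1$;
\item $c=1$ becomes $0$ with probability at least $1/2$, and otherwise remains
$1$.
\end{itemize}
Give the states $c=0,1,2$ the weights $0,2,3$. An ordinary step with $c>0$
lowers the expected weight by at least $1$, and an exceptional step raises the
weight by at most $3$. So the expected number of steps with $c>0$ is
$O(1+\E X)=O(\log n)$. By \eqref{eq.hazard}, the probability that $\omega_2$ is
decided during Stage (a) before we stop is $o(1)$.

\bigskip
{\bf Step 5: Conclusion.}
With probability $1-o(1)$, each embedding is decided at a safe step of its own
stage. By Lemma~\ref{lem.three}, conditionally on the past and on such a step
being decisive, the outcome is uniform. If an embedding is not decided in this
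way, replace its outcome by an independent uniform one. The modified pair is
exactly uniform, and it equals the true pair with probability $1-o(1)$. This
proves Lemma~\ref{lem.uniform}, and hence Theorem~\ref{thm.random}. \qed

\section{Faces: Proof of Theorem~\ref{thm.faces}}\label{sec.faces}

In this section we work in the orientable model. Let $N(G)$ be $\E F(G)$ minus
the number of components of $G$. This quantity is additive over components. It
is unchanged by subdividing an edge and, by Lemma~\ref{lem.band}(a), by deleting
a bridge. It equals $0$ for an isolated vertex and $1$ for a cycle. If $e$ is
not a bridge, then $N(G)-N(G-e)=\delta_e$.

A tree of triangles has $N=n/3$. Deleting all bridges, we see that it suffices
to prove the following: \emph{every connected simple graph of maximum degree at
most three that is not a tree of triangles has $N<n/3$.}

\subsection{Two lemmas}

\begin{lem}\label{lem.cactus}
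Let $H$ be a connected graph whose cycles are pairwise vertex-disjoint. Suppose
that $H+e$ has maximum degree at most three, and that a path in $H$ between the
ends of $e$ meets $j$ cycles of $H$. Then $\delta_e=2^{1-j}-1$ in $H+e$.
\end{lem}

\begin{proof}
By the degree bound, each of the $j$ cycles is entered and left at two different
vertices, by a bridge of $H$ or by $e$. The two corresponding marks lie on the
same side of that cycle with probability $1/2$, independently for different
cycles. The series rule gives $s_e=2^{-j}$.
\end{proof}

\begin{lem}\label{lem.triangle}
Let $T$ be a triangle of $G$ whose vertices have degree three, with edges
$e_1,e_2,e_3$ leaving it. Let $G'$ be obtained by contracting $T$ to a vertex
$v$, and let $p_3,p_{21},p_{111}$ refer to $v$ in $G'$. Then
\begin{align}
\E F(G)&=\E F(G')+\tfrac14-\tfrac14p_{21}+\tfrac34p_{111},\label{eq.tri1}\\
\delta_{e_1}+\delta_{e_2}+\delta_{e_3}&=\tfrac34p_3-p_{21}-3p_{111},
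\label{eq.tri2}
\end{align}
where the $\delta_{e_i}$ are computed in $G$.
\end{lem}

\begin{proof}
The triangle has two boundary circles, and each $e_i$ is attached to one of them
independently and uniformly. With probability $1/4$ all three use the same
circle. The faces are then those of a random embedding of $G'$, together with
the other circle. For each $i$, with probability $1/4$ the edge $e_i$ is alone
on its circle, and the number of faces is that of $G'-e_i$. Thus
\[
\E F(G)=\tfrac14\bigl(\E F(G')+1\bigr)+\tfrac14\sum_{i=1}^3\E F(G'-e_i),
\]
and \eqref{eq.tri1} follows from \eqref{eq.orient} applied to $G'$.

Put $H=G-V(T)$, and condition on its marked embedding. According as the marks
lie on one, two or three faces, Lemma~\ref{lem.band} shows that $F(G')-F(H)$ has
mean $1$, $0$ or $-2$. With \eqref{eq.tri1} this gives
\[
\E F(G)-\E F(H)=\tfrac54p_3-p_{111}.
\]

In $G-e_1$, if $e_2$ and $e_3$ use different circles, the number of faces is
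$F(H)$. If they use the same circle, it is $F(H)+2$ when marks $2,3$ share a
face, and $F(H)$ otherwise. So $\E F(G-e_1)-\E F(H)$ is the probability that
marks $2,3$ share a face. The three probabilities of this form add up to
$3p_3+p_{21}$, and \eqref{eq.tri2} follows.
\end{proof}

\subsection{A minimal counterexample}

Suppose that the statement fails. Choose a counterexample $G$ with as few
vertices as possible, and then with as few edges as possible. Thus
$N(G)\ge n/3$. By additivity $G$ has no bridge. It is neither a single vertex
nor a cycle, so it has a vertex of degree three. It is not $K_4$, since
$N(K_4)=5/4<4/3$.

\bigskip
{\bf Step 1: Every edge has $\delta_e>0$.}
If $\delta_e\le0$, minimality gives
\[
n/3\le N(G)\le N(G-e)\le n/3 .
\]
Hence $\delta_e=0$, and $G-e$ is a tree of triangles. Since $G$ is simple, the
ends of $e$ lie in different triangles. Lemma~\ref{lem.cactus} then applies with
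$j\ge2$ and gives $\delta_e<0$, a contradiction.

\bigskip
{\bf Step 2: There is no triangle.}
Suppose that $T$ is a triangle. As $G$ is bridgeless and is not $T$ itself, two
or three edges leave $T$.

Suppose that exactly two edges $e,e'$ leave $T$. With probability $1/2$ they are
attached to different boundary circles of $T$. In that case the mark of $e$ on
$T$ lies on a face of $G-e$ that is contained in $T$. Hence $s_e\le1/2$, contrary
to Step~1.

So three edges leave $T$, and Lemma~\ref{lem.triangle} applies. By Step~1 and
\eqref{eq.tri2} we have $p_3>4p_{111}$, and therefore $p_{111}<1/5$. If $G'$ is
simple, minimality and \eqref{eq.tri1} give
\[
N(G)\ <\ \frac{n-2}3+\frac14+\frac3{20}\ <\ \frac n3,
\]
a contradiction.

If $G'$ is not simple then, since $G\ne K_4$, exactly two of the three edges end
at a common vertex $w$. In $G-V(T)$ the vertex $w$ has degree at most one, and
hence a single corner. Thus $p_{111}=0$. Subdividing one of the two parallel
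edges of $G'$ gives a simple graph on $n-1$ vertices with the same value of $N$.
Therefore
\[
N(G)\ \le\ \frac{n-1}3+\frac14\ <\ \frac n3,
\]
again a contradiction.

\bigskip
{\bf Step 3: Greedy deletion.}
Starting from $G$, repeat the following operation as long as possible. Choose a
vertex incident with three edges that are not bridges of the current graph, and
delete one of them with $\delta_e\le1/3$. Such an edge exists by
\eqref{eq.orient}. In fact $\delta_e<1/3$: the number of orientable embeddings
of a graph of maximum degree three is a power of $2$, so $\delta_e$ is a dyadic
rational.

The process ends with a connected spanning subgraph $H$ whose cycles are
pairwise vertex-disjoint. Let $\tau$ be the number of these cycles. Then
$N(H)=\tau$, and $\tau\le n/4$ by Step~2. If $G$ has $m$ edges, the number of
deletions is
\[
r=m-n+1-\tau\ \ge\ 1 .
\]

Let $e$ be the last edge deleted, and apply Lemma~\ref{lem.cactus} to $H+e$. If
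$j=0$, the cycles of $H+e$ would be pairwise vertex-disjoint and the process
would have stopped earlier. So $j\ge1$, and this last deletion has
$\delta_e\le0$.

If $r=1$, it follows that $N(G)\le\tau\le n/4$. If $r\ge2$, then using
$m\le3n/2$ we obtain
\[
N(G)\ <\ \tau+\frac{r-1}3\ =\ \frac{2\tau+m-n}3\ \le\ \frac n3 .
\]
Both cases contradict the choice of $G$. This completes the proof of
Theorem~\ref{thm.faces}. \qed

\section{Final remarks}\label{sec.final}

The bound in Theorem~\ref{thm.bounds} is attained by a multigraph. For simple
graphs, the best constant lies between $1/4$ and the value $9/32$ given by
$K_4$; we have not determined it.

Both families in Theorem~\ref{thm.families} have linearly many short cycles,
whereas random cubic graphs have few. This suggests a deterministic version of
Theorem~\ref{thm.random}.

\begin{prob}
Does $\bad(G)/|E(G)|$ tend to $1/3$ along every sequence of cubic graphs whose
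girth tends to infinity?
\end{prob}

The proof of Theorem~\ref{thm.faces} depends on the bound $m\le3n/2$, since it
pays up to $1/3$ for each deleted edge. To prove Conjecture~\ref{conj.CLM} in
full by this method, one would need a much smaller cost for edges between
vertices of larger degree.

\begin{thebibliography}{10}

\bibitem{Bollobas} B.~Bollob\'as, A probabilistic proof of an asymptotic formula
for the number of labelled regular graphs, \emph{European J. Combin.} {\bf 1}
(1980), 311--316.

\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, Universality for random
surfaces in unconstrained genus, \emph{Electron. J. Combin.} {\bf 26}(4) (2019).

\bibitem{CLM} J.~Campion Loth and B.~Mohar, Expected number of faces in a random
embedding of any graph is at most linear, \emph{Combin. Probab. Comput.}
{\bf 32} (2023).

\bibitem{CGR} J.~Chen, J.~L.~Gross and R.~G.~Rieper, Lower bounds for the average
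genus, \emph{J. Graph Theory} {\bf 19} (1995).

\bibitem{CKK} J.~Chen, S.~P.~Kanchi and A.~Kanevsky, A tight lower bound on the
maximum genus of a simplicial graph, \emph{Discrete Math.} {\bf 156} (1996).

\bibitem{GS} B.~Ghanbari and R.~\v{S}\'amal, Facial diagrams and cycle double
cover (extended abstract), Proceedings of EUROCOMB'25; arXiv:2605.01410.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins
University Press, 2001.

\bibitem{PS} N.~Pippenger and K.~Schleich, Topological characteristics of random
triangulated surfaces, \emph{Random Structures Algorithms} {\bf 28} (2006).

\bibitem{Stahl} S.~Stahl, An upper bound for the average number of regions,
\emph{J. Combin. Theory Ser. B} {\bf 52} (1991).

\end{thebibliography}
\end{document}
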